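\documentclass[12pt,centertags,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\ddc}{{\rm dd}^c}
\newcommand{\omegaFS}{\omega_{\mathrm{FS}}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\SPer}{{\rm SPer}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Jac}{Jac}

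\title[Periodic points of complex H\'enon maps]{A short proof of the exponential equidistribution of periodic points of complex H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a complex H\'enon map. De Th\'elin, Dinh and Kaufmann showed that its saddle points of period $n$ converge in distribution to the equilibrium measure at an exponential rate. We give a short proof of this theorem. We add a small random error to each equation defining a periodic orbit, describe the solutions with the Chern--Levine--Nirenberg inequality, and remove the errors with the contraction principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A H\'enon map of $\C^2$ of degree $d$ has $d^n$ periodic points of period $n$, counted with multiplicity \cite{FM}. Bedford, Lyubich and Smillie \cite{BLS2} proved that most of them are saddles and that their limit distribution is the measure of maximal entropy. The speed of this convergence was obtained recently by de Th\'elin, Dinh and Kaufmann \cite{DDK2}. Their proof develops a quantitative Pesin theory, which involves laminar currents and their geometric intersection, holomorphic motions and graph transforms. It then applies exponential mixing and the counting method of \cite{DDK1}.

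The purpose of this paper is to prove their theorem without any of these tools. We only use the basic properties of the Green functions, the number of periodic points, and the wedge product of currents with continuous potentials. The precise statement is Theorem \ref{thm:main}. It also shows that all but an exponentially small proportion of the periodic points expand one direction and contract another by a factor at least $d^{(1/2-\varepsilon)n}$.

\begin{theorem*}[de Th\'elin--Dinh--Kaufmann]
For a H\'enon map of degree $d\geq 2$, the measure giving mass $d^{-n}$ to each saddle point of period $n$ converges to the measure of maximal entropy, with an exponentially small error on H\"older test functions.
\end{theorem*}

\textbf{Method.} We replace the equations of a periodic orbit by
$$x_{j+1}=f(x_j)+c_j,\qquad j\in\Z/n\Z,$$
where the $c_j$ are independent, identically distributed and exponentially small. Averaging over the single error which is farthest from the index $0$ shows that $x_0$ is distributed almost like the equilibrium measure. Since \emph{every} equation is perturbed, the problem keeps its cyclic symmetry, so the same is true for every $x_j$. Next, a comparison of two degrees shows that, outside a set of exponentially small measure, each tangent vector is expanded by $f^m$ or by $f^{-m}$, where $m$ is a small multiple of $n$. Hence most solutions avoid this set at all times. At such a solution the linearized system has a controlled inverse, and we can move the errors back to zero.

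\medskip

\textbf{Earlier work.} Constructing enough periodic points and concluding with their total number is the classical scheme of \cite{Lyu,BLS2,BD}. The closest approach to ours is that of Dinh and Sibony \cite{DS}. They build inverse branches of $f^n-{\rm id}$ near $0$ using densities of currents, and obtain the equidistribution in any dimension, with the above bound on multipliers but without a rate. The simultaneous use of $f^{n/2}$ and $f^{-n/2}$ comes from \cite{Dinh,DS}. The idea of measuring hyperbolicity over a time proportional to $n$, at exponentially small scales, is taken from \cite{DDK2}. Deducing expansion from degree estimates goes back to \cite{BD,dT}, and the regularization in Proposition \ref{prop:P2} is a standard way of exploiting H\"older potentials, see \cite{DN}. Our notion of hyperbolic point is a finite-time variant of Ma\~n\'e's quasi-Anosov condition \cite{Mane}. Shadowing by a fixed point argument in a space of sequences is also classical, see e.g.\ \cite{MS}. Finally, Luo and Zhou \cite{LZ1,LZ2} have recently used symbolic dynamics to prove the equidistribution, without a rate, for much larger classes of maps.

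\medskip

\textbf{Convention.} The letter $C$ and the symbol $O(\cdot)$ refer to constants which may vary between occurrences and depend only on $f$ and on the number $\varepsilon$ fixed in Section \ref{sec:measures}. We write p.s.h.\ for plurisubharmonic and $\ddc=\frac{i}{\pi}\partial\overline\partial$. Vectors of $\C^2$ carry the Euclidean norm, and linear maps the operator norm.

\section{Green functions and the equilibrium measure} \label{sec:green}

A H\'enon map is a polynomial automorphism $f$ of $\C^2$ of degree $d\geq2$ such that the indeterminacy points $I^+$ of $f$ and $I^-$ of $f^{-1}$ in $\P^2$ are distinct. This includes all finite compositions of maps $(z_1,z_2)\mapsto(p(z_1)+az_2,z_1)$ with $\deg p\geq 2$ and $a\neq0$. The map $f^{\pm1}$ contracts the line at infinity to $I^\mp$. In linear coordinates where $I^+=[0:1:0]$ and $I^-=[1:0:0]$, we therefore have, as $z\to\infty$,
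\begin{equation} \label{eq:normal}
f(z)=(\kappa^+z_1^d,0)+O(\|z\|^{d-1}),\qquad f^{-1}(z)=(0,\kappa^-z_2^d)+O(\|z\|^{d-1}),
\end{equation}
with $\kappa^\pm\neq0$. We will use the following classical facts.

\begin{enumerate}
\item[(F1)] The Green functions $G^\pm:=\lim d^{-n}\log^+\|f^{\pm n}\|$ are non-negative, p.s.h.\ and H\"older continuous on bounded sets. They are pluriharmonic where they are positive, and $G^\pm\circ f^{\pm1}=d\,G^\pm$. See \cite{BS,FS,Sib}.
\item[(F2)] The equilibrium measure $\mu:=\ddc G^+\wedge\ddc G^-$ is a probability measure. It is the unique measure of maximal entropy. See \cite{BS,BLS1}.
\item[(F3)] The map $f^n$ has exactly $d^n$ fixed points, counted with multiplicity. See \cite{FM}.
\item[(F4)] For continuous p.s.h.\ functions $u,v$ on an open subset of $\C^2$, the positive measure $\ddc u\wedge\ddc v:=\ddc(u\,\ddc v)$ is symmetric in $u,v$ and continuous under locally uniform convergence. Its mass on a given compact subset is at most a constant times $\|u\|_\infty\|v\|_\infty$ (Chern--Levine--Nirenberg inequality). See \cite[Chapter III, \S3]{Dem}.
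\end{enumerate}

For $c\in\C^2$ with $\|c\|\leq1$, put $f_c:=f+c$. Consider the cones
$$V_R^+:=\{|z_1|>\max(R,|z_2|/2)\}\quad\text{and}\quad V_R^-:=\{|z_2|>\max(R,|z_1|/2)\}.$$
By \eqref{eq:normal}, there is $R_0>1$ such that, for all $R\geq R_0$ and $\|c\|\leq 1$, the map $f_c$ sends $V_R^+$ into itself and at least doubles $|z_1|$ there, while $f_c^{-1}$ sends $V_R^-$ into itself and at least doubles $|z_2|$ there. On $V_{R_0}^+$, the map $f$ multiplies $\log|z_1|$ by $d$ up to a bounded error, and similarly for $f^{-1}$ on $V^-_{R_0}$. It follows that
\begin{equation} \label{eq:G-log}
G^\pm>0\quad\text{and}\quad G^\pm=\log\|z\|+O(1)\quad\text{on } V_{R_0}^\pm.
\end{equation}
We fix $R:=R_0+2$ and set
$$K:=\overline{\D(0;R_0)}{}^2,\qquad U:=\D(0;R)^2,\qquad W^\pm:=\C^2\setminus V_R^\mp.$$
The bidisc $K$ is the complement of $V_{R_0}^+\cup V_{R_0}^-$, so it contains $\supp\mu$. Moreover,
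\begin{equation} \label{eq:W}
U\subset W^+\cap W^-\quad\text{and}\quad f_c^{\pm1}(W^\pm)\subset W^\pm\quad\text{for }\|c\|\leq1.
\end{equation}

\begin{lemma} \label{lemma:green}
There are $0<\gamma\leq1$ and a ball $U'$ with the following properties.
\begin{enumerate}
\item If $z\in W^\pm\setminus U'$, then $G^\pm$ is pluriharmonic on the ball $\B(z;2)$.
\item If $z\in W^\pm$ and $\|c\|\leq1$, then $|G^\pm(z+c)-G^\pm(z)|\leq C\|c\|^\gamma$.
\item If $z\in W^+$ and $w\in W^-$, then $\log^+\|z-w\|=\max(G^+(z),G^-(w))+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U'$ is large and $z\in W^\pm\setminus U'$, then $\B(z;2)\subset V_R^\pm$. By \eqref{eq:G-log}, $G^\pm$ is pluriharmonic with bounded oscillation on this ball, so its gradient is bounded on $\B(z;1)$. This gives (1), and also (2) for $z\notin U'$. For $z\in U'$, (2) follows from (F1).

We also obtain $G^\pm=\log^+\|\cdot\|+O(1)$ on $W^\pm$. For $z,w$ as in (3) we have $|z_2|\leq R+|z_1|/2$ and $|w_1|\leq R+|w_2|/2$. Hence $\|z\|+\|w\|\leq\frac32(|z_1|+|w_2|)+2R$ and
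$$2\|z-w\|\geq|z_1|-|w_1|+|w_2|-|z_2|\geq\tfrac12(|z_1|+|w_2|)-2R.$$
So $1+\|z-w\|$ is comparable to $1+\max(\|z\|,\|w\|)$, which gives (3).
\end{proof}

The next formula is well known for $t=1$.

\begin{lemma} \label{lemma:max}
For every $t>0$ we have $\big(\ddc\max(tG^+,t^{-1}G^-)\big)^2=\mu$.
\end{lemma}

\begin{proof}
Put $u:=tG^+$, $v:=t^{-1}G^-$ and $w:=\max(u,v)$. For $\delta>0$, the functions $\max(u,v-\delta)-u$ and $\max(u-\delta,v)-v$ have disjoint supports, so the wedge product of their $\ddc$ is zero. Letting $\delta\to0$ gives $\ddc(w-u)\wedge\ddc(w-v)=0$, that is,
$$(\ddc w)^2=\ddc w\wedge\ddc u+\ddc w\wedge\ddc v-\mu.$$
On the support of $\ddc u$ we have $u=0$, hence $w=v$. So $\ddc w\wedge\ddc u=\ddc(v\,\ddc u)=\mu$. In the same way $\ddc w\wedge\ddc v=\mu$.
\end{proof}

Fix a smooth function $0\leq\chi\leq1$ with compact support in $U$ and equal to $1$ on $K$. For a real function $\psi$ on $U$, set
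$$\|\psi\|_*:=\inf\big\{\|\psi_1\|_{L^\infty(U)}+\|\psi_2\|_{L^\infty(U)}:\ \psi=\psi_1-\psi_2,\ \psi_i\text{ continuous p.s.h.\ on }U\big\}.$$
Adding and subtracting a multiple of $\|z\|^2$ shows that $\|\psi\|_*\leq C\|\psi\|_{\Cc^2(U)}$. The following standard estimate will be applied twice.

\begin{lemma} \label{lemma:CLN}
Let $u^\pm,v^\pm$ be continuous p.s.h.\ functions on $U$ with $|u^\pm|,|v^\pm|\leq B$ and $|u^\pm-v^\pm|\leq\eta$. If $\|\psi\|_*<\infty$, then
$$\big|\langle\ddc u^+\wedge\ddc u^--\ddc v^+\wedge\ddc v^-,\chi\psi\rangle\big|\leq CB\eta\,\|\psi\|_*.$$
\end{lemma}

\begin{proof}
If $g,h$ are continuous and p.s.h.\ with values in $[-1,1]$, the identity
$$2gh=(g+h+2)^2-\big[(g+1)^2+(h+1)^2+2(g+h+1)\big]$$
shows that $\|gh\|_*\leq15$. By bilinearity, $\|\chi\psi\|_*\leq15\|\chi\|_*\|\psi\|_*\leq C\|\psi\|_*$. Since $\chi\psi$ has compact support, we can integrate by parts (by regularization and (F4)). The pairing in the statement is thus equal to
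$$\int_{\supp\chi}(u^+-v^+)\,\ddc(\chi\psi)\wedge\ddc u^-+\int_{\supp\chi}(u^--v^-)\,\ddc(\chi\psi)\wedge\ddc v^+.$$
By the Chern--Levine--Nirenberg inequality, each integral has modulus at most $CB\eta\|\chi\psi\|_*$.
\end{proof}

\section{Dynamical measures} \label{sec:measures}

In this section we construct a measure which describes the solutions of the perturbed equations, and we establish its two main properties. We first introduce the objects and the parameters.

\begin{definition}
We equip $X_n:=(\C^2)^{\Z/n\Z}$ with the norm $|x|:=\max_j\|x_j\|$ and define
$$F:X_n\to X_n,\qquad F(x)_j:=x_{j+1}-f(x_j).$$
A point of $F^{-1}(c)$ is called a \emph{pseudo-cycle} with error $c$.
\end{definition}

The map $x\mapsto x_0$ identifies $F^{-1}(0)$ with the set of fixed points of $f^n$. If $|c|\leq1$ and $F(x)=c$, then $x_{j+1}=f_{c_j}(x_j)$. Being periodic, this sequence cannot meet $V^\pm_{R_0}$, so \emph{all the $x_j$ belong to $K$}. In particular, the algebraic set $F^{-1}(c)$ is compact, hence finite.

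\begin{definition}
Let $m\geq1$ and $\Lambda>1$. A point $z\in\C^2$ is \emph{$(m,\Lambda)$-hyperbolic} if
\begin{enumerate}
\item[(H1)] $\max\big(\|Df^m(z)v\|,\|Df^{-m}(z)v\|\big)\geq\Lambda\|v\|$ for every $v\in\C^2$;
\item[(H2)] $\|Df^m(z)\|\geq\Lambda$ and $\|Df^{-m}(z)\|\geq\Lambda$.
\end{enumerate}
\end{definition}

\textbf{Scales.} Let $L\geq d$ be a common bound, on $U$, for the norms of $Df$ and $(Df)^{-1}$ and for the Lipschitz constants of $f$, $f^{-1}$, $Df$ and $(Df)^{-1}$. Fix an integer $N$ with $N\gamma\geq2$ and $d^N\geq(2L)^6$, and a number $0<\varepsilon<1/2$. Given $n$, we set
$$m:=\Big\lfloor\frac n{3N}\Big\rfloor,\qquad r:=d^{-Nm},\qquad M:=(2L)^{2m},\qquad\Lambda:=2d^{(1/2-\varepsilon)m}.$$
We assume that $n$ is large enough to have $m\geq1$ and $\Lambda\geq4$. Observe that
\begin{equation} \label{eq:scales}
d^{-n/3}\leq r\leq M^{-3}\quad\text{and}\quad r^\gamma\leq d^{-2m}.
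\end{equation}

\textbf{Random errors.} Fix a smooth p.s.h.\ function $h$ on $\C^2$ equal to $\log\|z\|$ for $\|z\|\geq1$, and put $h_r(z):=h(z/r)+\log r$. Then $\sigma_r:=(\ddc h_r)^2$ is a smooth probability measure supported by $\{\|z\|\leq r\}$, and
\begin{equation} \label{eq:h}
\big|h_r(z)-\log^+\|z\|\big|\leq C+\log(1/r)\leq Cn\quad\text{on }\C^2.
\end{equation}
We choose $c\in X_n$ at random, with independent coordinates of law $\sigma_r$, and we denote by $\E$ the expectation. Define a positive measure $\nu_n$ on $K$ by
\begin{equation} \label{eq:nu}
\langle\nu_n,\psi\rangle:=\frac1{d^n}\,\E\sum_{x\in F^{-1}(c)}\psi(x_j).
\end{equation}
The cyclic shift commutes with $F$ and preserves the law of $c$. Therefore, \emph{$\nu_n$ does not depend on the index $j$}. We will prove the following properties.

\begin{enumerate}
\item[(P1)] For every $\psi$ with $\|\psi\|_*<\infty$ we have $|\langle\nu_n-\mu,\psi\rangle|\leq Cd^{-2m}\|\psi\|_*$.
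\item[(P2)] The open set $Z$ of points which are not $(m,\Lambda)$-hyperbolic satisfies $\nu_n(Z)\leq Cd^{-\varepsilon\gamma m/3}$.
\end{enumerate}

\subsection{Distribution of the pseudo-cycles -- Property (P1)}

\begin{proposition} \label{prop:P1}
We have $|\langle\nu_n-\mu,\psi\rangle|\leq Cr^\gamma\|\psi\|_*$. In particular, Property (P1) holds.
\end{proposition}

\begin{proof}
Put $k:=\lceil n/2\rceil$ and $l:=n-k$, and represent $\Z/n\Z$ by $\{-l,\ldots,k-1\}$. We fix all the errors except $c_{k-1}$. The equations $x_{j+1}=f_{c_j}(x_j)$ for $-l\leq j\leq k-2$ express each $x_j$ as a polynomial map of $z:=x_0$. The remaining equation is
$$P(z)=c_{k-1},\quad\text{where}\quad P(z):=x_{-l}-f(x_{k-1}).$$
Set $u:=d^{-n/2}h_r\circ P$. This is a smooth p.s.h.\ function and, by the change of variables formula,
$$\frac1{d^n}\int\Big(\sum_{x\in F^{-1}(c)}\delta_{x_0}\Big)\,{\rm d}\sigma_r(c_{k-1})=\frac1{d^n}P^*\sigma_r=(\ddc u)^2.$$
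So $(\ddc u)^2$ is supported by $K$, and $\nu_n$ is the average of these measures over the other errors.

We now estimate $u$ on $U$. If $z\in U$, then \eqref{eq:W} gives $f(x_j)\in W^+$ for $0\leq j\leq k-1$ and $x_j\in W^-$ for $-l\leq j\leq0$. By Lemma \ref{lemma:green}-(2),
\begin{align*}
G^+(x_{j+1})&=G^+(f(x_j)+c_j)=d\,G^+(x_j)+O(r^\gamma)&&\text{for }0\leq j\leq k-2,\\
G^-(x_j)&=d\,G^-(x_{j+1}-c_j)=d\,G^-(x_{j+1})+O(r^\gamma)&&\text{for }-l\leq j\leq-1.
\end{align*}
Summing two geometric series, we get
$$G^+(f(x_{k-1}))=d^k\big(G^+(z)+O(r^\gamma)\big)\quad\text{and}\quad G^-(x_{-l})=d^l\big(G^-(z)+O(r^\gamma)\big).$$
Let $t:=d^{k-n/2}\in\{1,\sqrt d\}$. Lemma \ref{lemma:green}-(3) and \eqref{eq:h} yield
$$u=\max(tG^+,t^{-1}G^-)+O(r^\gamma+nd^{-n/2})\quad\text{on }U.$$
The error term is $O(r^\gamma)$ because $r\geq d^{-n/3}$. Since $\chi=1$ on $K$, Lemmas \ref{lemma:max} and \ref{lemma:CLN} give $|\langle(\ddc u)^2-\mu,\psi\rangle|\leq Cr^\gamma\|\psi\|_*$. The constant does not depend on the errors that we fixed, so we can average over them.
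\end{proof}

\subsection{Expansion estimates -- Property (P2)}

Let $\omega:=\ddc\|z\|^2$ and $\omega^\pm:=(f^{\pm m})^*\omega$. Define two positive functions $a$ and $b$ on $\C^2$ by
$$\omega\wedge(\omega^++\omega^-)=a\,\omega^2\quad\text{and}\quad\omega^+\wedge\omega^-=b\,\omega^2.$$
The degrees associated with these two products are $2d^m$ and $d^{2m}$, which suggests that $b/a$ is usually large. The next lemma shows that this is all we need. Set
$$\lambda:=2\Lambda^2=8d^{(1-2\varepsilon)m}.$$

\begin{lemma} \label{lemma:ab}
If $b(z)>\lambda a(z)$, then $z$ is $(m,\Lambda)$-hyperbolic.
\end{lemma}

\begin{proof}
Let $s_1,s_2>0$ be the eigenvalues of $\omega^++\omega^-$ with respect to $\omega$ at $z$. Then $s_1+s_2=2a$, and $s_1s_2\geq2b$ because $(\omega^++\omega^-)^2\geq2\,\omega^+\wedge\omega^-$. So $s_1s_2>\lambda(s_1+s_2)$, which forces $s_1,s_2>\lambda$. Thus $\|Df^m(z)v\|^2+\|Df^{-m}(z)v\|^2\geq2\Lambda^2\|v\|^2$ for all $v$, and (H1) follows. The inequality $\omega^\pm\leq\|Df^{\pm m}\|^2\omega$ gives $b\leq\|Df^{\pm m}\|^2a$, and (H2) follows.
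\end{proof}

\begin{proposition} \label{prop:P2}
We have $\mu(Z)+\nu_n(Z)\leq Cd^{-\varepsilon\gamma m/3}$. In particular, Property (P2) holds.
\end{proposition}

\begin{proof}
We first build a test function. Writing $f^m=(p_1,p_2)$ and $f^{-m}=(q_1,q_2)$, we have
$$2a=\sum_{i,j}\Big(\Big|\frac{\partial p_i}{\partial z_j}\Big|^2+\Big|\frac{\partial q_i}{\partial z_j}\Big|^2\Big)\quad\text{and}\quad2b=\sum_{i,j}|\Jac(p_i,q_j)|^2.$$
So $\log a$ and $\log b$ are p.s.h. The Jacobian of $f$ is constant, hence $2a\geq|\Jac f|^m+|\Jac f|^{-m}\geq2$. Since $\log^+\|f^{\pm m}\|\leq Cd^m$ on a fixed neighborhood of $\overline U$, Cauchy's estimates give $\log a\leq Cd^m$ and $\log b\leq Cd^m$ on $U$. Therefore, the function
$$\psi:=\log\max(b,e\lambda a)-\log\max(b,\lambda a)$$
satisfies $\|\psi\|_*\leq Cd^m$. It takes values in $[0,1]$, equals $1$ where $b\leq\lambda a$ and vanishes where $b\geq e\lambda a$. Using Lemma \ref{lemma:ab}, we get
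\begin{equation} \label{eq:psi}
\mathbf 1_Z\leq\psi\quad\text{and}\quad\psi\,b\leq e\lambda a.
\end{equation}

Next, we replace $\mu$ by a smooth measure. Let $\rho:=d^{-\varepsilon m/3}$ and let $G_\rho^\pm$ be the convolution of $G^\pm$ with a standard mollifier supported by $\B(0;\rho)$. It is smooth and p.s.h. By Lemma \ref{lemma:green}-(1),(2), and since $G^\pm$ is locally bounded,
\begin{equation} \label{eq:G-rho}
|G_\rho^\pm-G^\pm|\leq C\rho^\gamma\quad\text{and}\quad\ddc G_\rho^\pm\leq C\rho^{-2}\,\mathbf 1_{U'}\,\omega\quad\text{at every point of }W^\pm.
\end{equation}
Set $g^\pm:=d^{-m}G_\rho^\pm\circ f^{\pm m}$ and $\mu':=\ddc g^+\wedge\ddc g^-$. Recall that $G^\pm=d^{-m}G^\pm\circ f^{\pm m}$ and $f^{\pm m}(U)\subset W^\pm$. So $|g^\pm-G^\pm|\leq Cd^{-m}\rho^\gamma$ on $U$, and Lemma \ref{lemma:CLN} gives
\begin{equation} \label{eq:mu-mu'}
|\langle\mu-\mu',\chi\psi\rangle|\leq Cd^{-m}\rho^\gamma\|\psi\|_*\leq C\rho^\gamma.
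\end{equation}

Let $U_m:=U\cap f^{-m}(U')\cap f^m(U')$. By \eqref{eq:G-rho}, we have $\mu'\leq C\rho^{-4}d^{-2m}\mathbf 1_{U_m}b\,\omega^2$ on $U$. On the bounded set $U\cup U'$, the form $\omega$ is comparable to the Fubini--Study form $\omegaFS$. As $f^{\pm m}$ has degree $d^m$, we obtain
$$\int_{U_m}a\,\omega^2\leq C\int_{\C^2}\omegaFS\wedge\big((f^m)^*\omegaFS+(f^{-m})^*\omegaFS\big)\leq Cd^m.$$
Together with \eqref{eq:psi}, this yields
$$\langle\mu',\chi\psi\rangle\leq C\rho^{-4}d^{-2m}\lambda\int_{U_m}a\,\omega^2\leq C\rho^{-4}d^{-2\varepsilon m}=C\rho^2.$$
We deduce from \eqref{eq:mu-mu'} that $\mu(Z)\leq\langle\mu,\psi\rangle\leq C\rho^\gamma$. Finally, Property (P1) gives
$$\nu_n(Z)\leq\langle\nu_n,\psi\rangle\leq\langle\mu,\psi\rangle+Cd^{-m}\leq C\rho^\gamma,$$
which is the desired bound.
\end{proof}

\section{Quantitative shadowing and a closing lemma} \label{sec:closing}

We keep the parameters of Section \ref{sec:measures} and fix $c\in X_n$ with $|c|\leq r$. Denote by $H(c)$ the set of pseudo-cycles $x\in F^{-1}(c)$ such that every $x_j$ is $(m,\Lambda)$-hyperbolic. We show here that they give rise to distinct saddle points.

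\begin{theorem}[Closing lemma] \label{thm:closing}
There is an injective map $x\mapsto q(x)$ from $H(c)$ to the set of fixed points of $f^n$ such that
\begin{enumerate}
\item $\|q(x)-x_0\|\leq1/M$;
\item $Df^n(q(x))$ has one eigenvalue of modulus at least $d^{(1/2-\varepsilon)n}$ and one of modulus at most $d^{-(1/2-\varepsilon)n}$.
\end{enumerate}
\end{theorem}

We need two lemmas. Fix $x\in H(c)$, regarded as an $n$-periodic sequence in $K$, and put
$$A_j:=Df(x_j),\qquad B_j^+:=A_{j+m-1}\cdots A_j,\qquad B_j^-:=A_{j-m}^{-1}\cdots A_{j-1}^{-1}.$$

\begin{lemma} \label{lemma:products}
If $\|z-x_j\|\leq1/M$, then $\|Df^{\pm m}(z)-B_j^\pm\|\leq1$.
\end{lemma}

\begin{proof}
Let $e_i:=\|f^{\pm i}(z)-x_{j\pm i}\|$. As long as $e_i\leq1$, the points involved lie in $U$ and $e_{i+1}\leq L(e_i+r)$. Since $r\leq1/M$, we get by induction $e_i\leq(2L)^i/M\leq(2L)^{-m}$ for $0\leq i\leq m$. Thus $Df^{\pm m}(z)$ and $B_j^\pm$ are products of $m$ matrices of norm at most $L$, and corresponding factors differ by at most $L(2L)^{-m}$. The two products differ by at most $mL^m(2L)^{-m}\leq1$.
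\end{proof}

\begin{lemma} \label{lemma:inverse}
The differential $DF(x):X_n\to X_n$ is invertible and $\|DF(x)^{-1}\|\leq M$.
\end{lemma}

\begin{proof}
Let $v\in X_n$ and $w:=DF(x)v$, so that $v_{j+1}=A_jv_j+w_j$. Iterating this relation $m$ times, forward or backward, gives
$$\|v_{j\pm m}-B_j^\pm v_j\|\leq mL^m|w|\leq M|w|.$$
Choose $j$ with $\|v_j\|=|v|$. By (H1) at $x_j$ and Lemma \ref{lemma:products} with $z=x_j$,
$$(\Lambda-1)|v|\leq\max\big(\|B_j^+v_j\|,\|B_j^-v_j\|\big)\leq|v|+M|w|.$$
As $\Lambda\geq4$, we obtain $|v|\leq M|w|$. The lemma follows because $X_n$ has finite dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closing}]
Consider the map $\Phi(y):=y-DF(x)^{-1}F(y)$ on $X_n$. Note that $M\geq4L^2\geq8L$. For $|y-x|\leq4M^{-2}$, Lemma \ref{lemma:inverse} gives
$$\|D\Phi(y)\|\leq M\|DF(x)-DF(y)\|\leq ML\,|y-x|\leq1/2.$$
So $\Phi$ is $\frac12$-Lipschitz on this ball, and hence $F$ is injective there. Moreover, $|\Phi(x)-x|\leq Mr\leq M^{-2}$ by \eqref{eq:scales}. Therefore, $\Phi$ maps the closed ball of center $x$ and radius $2M^{-2}$ into itself and has a unique fixed point $y$ in it. We have $F(y)=0$, so $q(x):=y_0$ is a fixed point of $f^n$. It satisfies (1) because $2M^{-2}\leq 1/M$.

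Suppose that $q(x')=q(x)$ for some $x'\in H(c)$. The cycle $y$ is determined by $y_0$, so $x$ and $x'$ are both within distance $2M^{-2}$ of $y$. Then $|x'-x|\leq4M^{-2}$ and $F(x')=c=F(x)$, hence $x'=x$. This proves the injectivity.

It remains to prove (2). Lemma \ref{lemma:products}, applied to $x_j$ and to $y_j$, shows that $Df^{\pm m}(y_j)$ and $Df^{\pm m}(x_j)$ differ by at most $2$. As $\Lambda-2\geq\Lambda/2$, every $y_j$ is $(m,\Lambda')$-hyperbolic with $\Lambda':=\Lambda/2=d^{(1/2-\varepsilon)m}\geq 2$. By (H2), there is $v_0\neq0$ such that the vectors $v_i:=Df^{im}(y_0)v_0$ satisfy $\|v_1\|\geq\Lambda'\|v_0\|$. By (H1) at $y_{im}$,
$$\max(\|v_{i+1}\|,\|v_{i-1}\|)\geq\Lambda'\|v_i\|.$$
It follows by induction that $\|v_{i+1}\|\geq\Lambda'\|v_i\|$ for all $i\geq0$. Letting $i\to\infty$ along multiples of $n$, we see that the spectral radius of $Df^n(y_0)$ is at least $(\Lambda')^{n/m}=d^{(1/2-\varepsilon)n}$. The same argument applies to its inverse $Df^{-n}(y_0)$.
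\end{proof}

\section{Periodic points} \label{sec:periodic}

We can now state and prove the main theorem. Let $\Per_n$ be the set of fixed points of $f^n$ and $\SPer_n$ the subset of saddle points. For $0<\varepsilon<1/2$, let $\SPer_n^\varepsilon\subset\SPer_n$ be the set of points of exact period $n$ at which $Df^n$ has one eigenvalue of modulus at least $d^{(1/2-\varepsilon)n}$ and one of modulus at most $d^{-(1/2-\varepsilon)n}$. The case $Q_n=\SPer_n$ below is \cite[Theorem 5.1]{DDK2}; see Remark \ref{rmk:rate} for the form of the exponent.

\begin{theorem} \label{thm:main}
Let $f$ be a H\'enon map of degree $d\geq2$ with measure of maximal entropy $\mu$, and let $0<\varepsilon<1/2$. There are constants $0<\xi<1$ and $A>0$ such that, for every $n\geq1$, every set $Q_n$ with $\SPer_n^\varepsilon\subset Q_n\subset\Per_n$, every $0<\beta\leq1$ and every function $\phi$ of class $\Cc^\beta$ on $\C^2$,
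$$\Big|\Big\langle\frac1{d^n}\sum_{q\in Q_n}\delta_q-\mu,\phi\Big\rangle\Big|\leq A\,\xi^{\beta n}\|\phi\|_{\Cc^\beta}.$$
The points of $Q_n$ may be counted with or without multiplicity.
\end{theorem}

\begin{proof}
Set $\mu_n:=d^{-n}\sum_{q\in Q_n}\delta_q$ and $\xi:=d^{-\varepsilon\gamma/(20N)}$. By (F3), the mass of $\mu_n$ is at most $1$. After increasing $A$, we can assume that $n$ is large and that $\phi$ is real.

Suppose first that $0\leq\phi\leq 1$ and $\|\phi\|_{\Cc^2}\leq1$. By (F3), at most $\sum_{1\leq k\leq n/2}d^k\leq2d^{n/2}$ points of $\Per_n$ have exact period smaller than $n$. So for every $c$ with $|c|\leq r$, Theorem \ref{thm:closing} gives
$$d^n\langle\mu_n,\phi\rangle+2d^{n/2}\geq\sum_{x\in H(c)}\phi(q(x))\geq\sum_{x\in F^{-1}(c)}\Big(\phi(x_0)-\frac CM-\sum_{j\in\Z/n\Z}\mathbf 1_Z(x_j)\Big).$$
In the last inequality we used that the terms with $x\notin H(c)$ are non-positive. We divide by $d^n$ and take the expectation. Since \eqref{eq:nu} holds for every index $j$, we get
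$$\langle\mu_n,\phi\rangle\geq\langle\nu_n,\phi\rangle-\frac CM\,\nu_n(K)-n\,\nu_n(Z)-2d^{-n/2}.$$
We now apply (P1) to $\phi$ and to the constant $1$, and we use (P2). As $M\geq d^m$ and $m\geq n/(3N)-1$, this gives
$$\langle\mu_n-\mu,\phi\rangle\geq-Cn\,d^{-\varepsilon\gamma m/3}\geq-C\xi^{2n}.$$

If $\phi$ is any real function with $\|\phi\|_{\Cc^2}\leq1$, we apply this inequality to $(1\pm\phi)/2$. Since $\langle\mu_n-\mu,1\rangle\leq0$, we obtain $\pm\langle\mu_n-\mu,\phi\rangle\geq-C\xi^{2n}$. Hence
$$|\langle\mu_n-\mu,\phi\rangle|\leq C\xi^{2n}\|\phi\|_{\Cc^2}\quad\text{for every }\phi\text{ of class }\Cc^2.$$

Finally, let $\phi$ be of class $\Cc^\beta$ and let $\phi_\tau$ be its convolution with a standard mollifier at scale $\tau:=\xi^n$. Then $\|\phi-\phi_\tau\|_\infty\leq C\tau^\beta\|\phi\|_{\Cc^\beta}$ and $\|\phi_\tau\|_{\Cc^2}\leq C\tau^{\beta-2}\|\phi\|_{\Cc^\beta}$. Therefore,
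$$|\langle\mu_n-\mu,\phi\rangle|\leq C\big(\tau^\beta+\xi^{2n}\tau^{\beta-2}\big)\|\phi\|_{\Cc^\beta}=2C\xi^{\beta n}\|\phi\|_{\Cc^\beta},$$
and the theorem is proved.
\end{proof}

\begin{remark} \label{rmk:rate}
The rate in \cite[Theorem 5.1]{DDK2} is printed as $\xi^{\alpha n}$, with $\xi$ independent of $\beta$. We read it as $\xi^{\beta n}$, because the exponent must tend to $0$ at least linearly with $\beta$. Indeed, Lemma \ref{lemma:green}-(2) and the Chern--Levine--Nirenberg inequality on a rescaled ball give $\mu(\B(z;s))\leq Cs^{2\gamma}$ for $z\in K$ and $s\leq1/2$. If $s$ is a small constant times $d^{-n/(2\gamma)}$, the $s$-neighborhood of $\Per_n$ thus has $\mu$-measure at most $1/2$. The function $\phi:=\min(1,{\rm dist}(\cdot,\Per_n))^\beta$ has bounded $\beta$-H\"older norm and vanishes on $\Per_n$, while $\langle\mu,\phi\rangle\geq s^\beta/2$.
\end{remark}

\end{document}
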